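\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\Sys}{\mathrm{Sys}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmNN}{Theorem}

\title{Small local maxima of the relative systole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32G15. Secondary: 30F30, 52C25}
\keywords{Translation surfaces, systoles, local maxima, moduli spaces}

\begin{document}

\begin{abstract}
We show that every nonhyperelliptic connected component of a stratum of area one, genus $g$ translation surfaces contains strict local maxima of the relative systole at all scales between $1/g$ and $1/\sqrt g$, and that no other scale occurs. Such a component also contains families of local maxima whose dimension grows linearly with $g$.
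\end{abstract}

\maketitle

\section{Introduction}

The \emph{relative systole} $\Sys(S)$ of a translation surface $S$ is the minimal length of its saddle connections. We regard it as a function on a stratum of area one surfaces. Its maximum has order $1/\sqrt g$ in genus $g$, and we ask how far below this value a local maximum can lie.

Boissy and Geninska \cite{BG1} identified the global maxima as the surfaces built from equilateral triangles, and found the first nonglobal local maxima. In \cite{BG2} they proved that a connected component has a nonglobal local maximum exactly when it is not hyperelliptic. All their examples consist of equilateral triangles and regular hexagons, which forces the systole to be at least $\sqrt{2/3}$ times the global maximum. Larger regular polygons are not enough by themselves to go lower: Dey and Sanki \cite{DS} showed that surfaces glued from regular $2k$-gons can be deformed to global maxima with strictly increasing systole.

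We determine, up to an absolute constant factor, the range of the locally maximal values in every nonhyperelliptic component, and we show that they fill this range. A local maximum is called \emph{strict} if it is strict up to rotation.

\begin{thmNN}[Main Theorem]
There are absolute constants $c,C>0$ with the following property. Let $\CC$ be a connected component of a stratum of area one surfaces of genus $g\geq 2$, with $r$ zeroes and no marked points. Put $d=2g+r-1$ and $A_0=\frac{\sqrt3}{2}(d-1)$.
\begin{enumerate}
\item Every local maximum $S\in\CC$ satisfies $A_0\leq \Sys(S)^{-2}\leq d^2/\pi$.
\item If $\CC$ is not hyperelliptic, then for every $A\in[A_0,A_0+cd^2]$ there is a strict, nonglobal local maximum $S\in\CC$ with
$$|\Sys(S)^{-2}-A|\leq C.$$
\item If $\CC$ is not hyperelliptic, then its set of nonglobal local maxima, taken up to rotation, contains a disk of dimension $\lfloor cd\rfloor$ on which $\Sys$ is constant.
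\end{enumerate}
\end{thmNN}

Since $2g\leq d\leq 4g-3$, every nonhyperelliptic component satisfies
$$\frac{\sqrt\pi}{4g-3}\leq\inf\{\Sys(S):S\in\CC\text{ is a local maximum}\}\leq\frac{C'}{g}$$
for an absolute constant $C'$. Moreover, the ratios of the locally maximal values to the global maximum become dense in $[0,1]$ as $g\to\infty$, uniformly over these components. In a hyperelliptic component the only ratio is $1$, by \cite{BG2}. The order of growth in (3) is also optimal, because $d$ is the complex dimension of the stratum. We do not determine the best constants. In bounded genus, (2) and (3) reduce to the existence theorem of \cite{BG2}, which we quote.

For hyperbolic surfaces, local maxima far below the global one were constructed by Fortier Bourque and Rafi \cite{FR}. There the systole is a topological Morse function \cite{Ak}, so local maxima are isolated. By (3), the relative systole is not a topological Morse function on any nonhyperelliptic component of large genus, even modulo rotations. Sparse jammed packings \cite{DC} are another analogue of our examples. The length of the shortest closed geodesic of a translation surface, studied in \cite{JP,Do}, is a different function and is not considered here.

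Part (1) is proved in Section~\ref{sec:lower}. In Section~\ref{sec:blocks} we build local maxima in which one regular polygon carries almost all the area. The directions of its sides are locked by a closed chain of almost regular hexagons, each of which passes an angle on to the next. Copying angles by a mechanism is an idea from Kempe's linkages \cite{Ke}. In Section~\ref{sec:components} we carry these examples to all nonhyperelliptic components, with the slit surgery used in \cite{BG1,BG2}.

\section{Background}

\subsection{Translation surfaces}
A translation surface $S$ is a compact connected Riemann surface with a nonzero holomorphic $1$-form $\omega$ and a nonempty finite set $\Sigma$ of \emph{singularities} containing the zeroes of $\omega$. A singularity of order $k$ has cone angle $2\pi(k+1)$. Those of order $0$ are \emph{marked points}; they will occur in our auxiliary surfaces. The stratum $\HH(k_1,\dots,k_r)$, where $\sum k_i=2g-2$, is nonempty for all $k_i\geq0$ with even sum. The class of $\omega$ in $H^1(S,\Sigma;\mathbb C)$ gives local orbifold coordinates on it.

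It is convenient to drop the area one condition and to put
$$\A(S)=\frac{\Area(S)}{\Sys(S)^2},\qquad \ex(S)=\A(S)-\frac{\sqrt3}{2}\sum_i(k_i+1).$$
We call $\ex(S)$ the \emph{excess}. We say that $S$ is \emph{extreme} if $\Sys(S)=1$ and $S$ is a local minimum of $\A$ in its stratum. It is \emph{strictly extreme} if this minimum is strict up to rotation and scaling. After rescaling, these are the local maxima and the strict local maxima of $\Sys$.

Suppose that $\Sys(S)=1$. The saddle connections of length $1$, called \emph{unit} saddle connections, are edges of a triangulation with vertex set $\Sigma$ \cite[Lemma~3.1]{BG1}, so they do not cross. Two of them issuing from a singularity make an angle at least $\pi/3$, since otherwise the chord between their ends would be shorter than $1$. On a surface close to $S$, every shortest saddle connection is the continuation of a unit saddle connection of $S$.

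\subsection{Connected components of strata}
When all orders are even, the parity of the spin structure is
\begin{equation}\label{eq:spin}
\Spin(S)=\sum_{i=1}^g(\Ind(a_i)+1)(\Ind(b_i)+1)\bmod 2.
\end{equation}
Here $a_i,b_i$ are smooth simple closed curves avoiding $\Sigma$ and forming a symplectic basis, and $\Ind$ is the turning number. We need the following part of the classification in \cite{KZ}.

\begin{theorem}[Kontsevich--Zorich]\label{th:KZ}
A stratum of genus $g\geq4$ without marked points has one nonhyperelliptic component if some order is odd. Otherwise it has two, distinguished by $\Spin$. In every stratum of genus $g\geq3$ with even orders, both values of $\Spin$ occur.
\end{theorem}

The last assertion is unaffected by adding marked points.

\subsection{Maxima of the systole}
A surface is \emph{equilateral} if it is triangulated by saddle connections of length $1$. The next statement gathers \cite[Lemma~3.2, Theorems~3.3 and~4.1]{BG1} and the main theorem of \cite{BG2}, whose examples satisfy the hypotheses of \cite[Theorem~4.1]{BG1}.

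\begin{theorem}[Boissy--Geninska]\label{th:BG}
\leavevmode
\begin{enumerate}
\item We have $\ex(S)\geq0$, with equality exactly for rescaled equilateral surfaces. Equilateral surfaces are strictly extreme.
\item Every component of $\HH(k_1,\dots,k_r)$, with $k_i\geq0$, contains an equilateral surface. If $r\geq2$, one can require a unit saddle connection between two distinct singularities of orders $k_1$ and $k_2$.
\item In a stratum without marked points, the extreme surfaces of a hyperelliptic component have excess $0$, and each nonhyperelliptic component contains a strictly extreme surface of positive excess.
\end{enumerate}
\end{theorem}

For a tangent vector $\eta\in H^1(S,\Sigma;\mathbb C)$ and a unit saddle connection $e$, write
$$\eta(e)/\omega(e)=x_e+i\theta_e,\qquad x_e,\theta_e\in\mathbb R.$$
Thus $x_e$ and $\theta_e$ are the derivatives of the length and of the direction of $e$. They do not depend on its orientation. The following first order criterion is of a kind that is standard for lattices and packings (see for instance \cite{CSS}).

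\begin{lemma}\label{lem:criterion}
Let $\Sys(S)=1$ and let $\mathcal E$ be a nonempty set of unit saddle connections. Suppose that every $\eta$ with $d\Area(\eta)\leq0$ and $x_e\geq0$ for all $e\in\mathcal E$ lies in $i\mathbb R\omega$. Then $S$ is strictly extreme.
\end{lemma}

\begin{proof}
Otherwise there are surfaces $S_m\to S$, which are not small rotations of $S$, with $\Sys(S_m)=1$ and $\Area(S_m)\leq\Area(S)$. Rotate them so that a fixed $e_0\in\mathcal E$ keeps its direction. A limit point $\eta$ of $(\omega_m-\omega)/\|\omega_m-\omega\|$ satisfies the inequalities of the statement, and $\theta_{e_0}=0$. Hence $\eta=0$, which contradicts $\|\eta\|=1$.
\end{proof}

\section{A lower bound for local maxima}\label{sec:lower}

Together with Theorem~\ref{th:BG}(1), the following result gives part (1) of the Main Theorem.

\begin{theorem}\label{th:lower}
An extreme surface $S$ of genus $g\geq2$ with $r$ singularities satisfies $\Area(S)\leq d^2/\pi$, where $d=2g+r-1$.
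\end{theorem}

\begin{proof}
Cutting $S$ along its unit saddle connections gives connected surfaces with boundary $U_1,\dots,U_m$. Let $\gamma$ be a closed curve in the interior of $U_i$ avoiding $\Sigma$, and let $\xi\in H^1(S,\Sigma;\mathbb R)$ be the intersection number with $\gamma$. For small $z\in\mathbb C$, the deformation $\omega+z\xi$ fixes the periods of the unit saddle connections, so the systole remains $1$. By the Riemann bilinear relation, the area changes by $\pm\Im(\bar z\int_\gamma\omega)$. As $S$ is extreme, $\int_\gamma\omega=0$.

Therefore $\omega=df$ on $U_i$. By Stokes' formula, $\Area(U_i)$ is the sum of the algebraic areas of the closed plane curves forming $f(\partial U_i)$. The isoperimetric inequality holds for algebraic area, so $\Area(U_i)\leq p_i^2/(4\pi)$, where $p_i$ is the length of $\partial U_i$.

Extend the unit saddle connections to a triangulation. It has $2d-2\geq4$ triangles, of which $T_i$ lie in $U_i$. These are glued along at least $T_i-1$ edges, so $p_i\leq T_i+2$. The convex function $(T+2)^2/T$ has the same value at $1$ and $4$, so its maximum on $[1,2d-2]$ is at the right endpoint. Hence
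\[
\Area(S)\leq\frac1{4\pi}\sum_i(T_i+2)^2\leq\frac1{4\pi}\,\frac{(2d)^2}{2d-2}\sum_iT_i=\frac{d^2}{\pi}.\qedhere
\]
\end{proof}

\section{Local maxima containing a large polygon}\label{sec:blocks}

We now construct the basic examples. The orders of their zeroes are prescribed, which will let us reach all strata.

\begin{theorem}\label{th:blocks}
Fix $k\geq1$. For every sufficiently large $s$, with $n=7\cdot2^s$, there is a strictly extreme surface $X_s$ with the following properties.
\begin{enumerate}
\item It has $O(n)$ singularities. Six are marked points, joined in pairs by three disjoint unit saddle connections. All the others have order $k$.
\item Its unit saddle connections form a connected graph containing all the singularities.
\item $\ex(X_s)=9n^2/\pi+O(n)$.
\end{enumerate}
\end{theorem}

In this section implied constants may depend on $k$. All polygons have sides of length $1$, listed counterclockwise; in particular, triangles are equilateral. Put $\zeta=e^{i\pi/3}$, $\mu=\langle\zeta\rangle$ and $\delta=\pi/(3n)$. We first build a flat cone surface $Y$ with holonomy $\mu$, and $X_s$ will be a sixfold cover of it.

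\subsection{The main pieces}
The numbers $(1+\zeta)e^{i\delta}-1$ and $\zeta+\zeta^2+\zeta^5e^{i\delta}$ both have squared modulus $4-2\sqrt3\cos(\pi/6+\delta)$, and both equal $\zeta$ at $\delta=0$. So the first divided by the second is $e^{i\beta}$, with $\beta$ real and $\beta=O(1/n)$. This means that the vectors
\begin{equation}\label{eq:hexagon}
(w_0,\dots,w_5)=\bigl(1,\ \zeta e^{i\beta},\ \zeta^2e^{i\beta},\ \zeta^3e^{i\delta},\ \zeta^4e^{i\delta},\ \zeta^5e^{i(\beta+\delta)}\bigr)
\end{equation}
have sum zero. They are the sides of a convex hexagon $H$, which is $O(1/n)$-close to a regular one.

We use $2n$ \emph{labels} $u_j,v_j$, where $j\in\mathbb Z/n\mathbb Z$. They have \emph{phases}
$$\varphi(u_j)=j\delta,\qquad\varphi(v_j)=j\delta+\beta\qquad\text{in }\mathbb R/\tfrac\pi3\mathbb Z.$$
A side labelled $a$ will always have direction $\varphi(a)$ modulo $\pi/3$.

A \emph{piece} is a convex polygon, or its quotient by a subgroup of $\mu$ acting by rotations about its center. Its position in the plane is given up to translations and $\mu$. Suppose that the phases of three labels $a,b,c$ have real lifts in an interval of length $\pi/21$. Using these lifts, form the centrally symmetric hexagon whose first three sides are
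$$e^{i\varphi(a)},\qquad\zeta e^{i\varphi(b)},\qquad\zeta^2e^{i\varphi(c)}.$$
Its quotient by $\pm1$ is a piece $Z(a,b,c)$ with three sides, labelled $a,b,c$.

The \emph{main pieces} are the following.
\begin{itemize}
\item The quotient $P$ of the regular $6n$-gon by $\mu$. Its sides are labelled $u_0,u_1,\dots,u_{n-1}$.
\item A regular heptagon $Q$, labelled $u_0,u_{-n/7},\dots,u_{-6n/7}$. This agrees with the phases, since $2\pi/7=\pi/3-(n/7)\delta$.
\item The \emph{dyadic pieces} $Z(u_j,u_{j+2m},u_{j+m})$, for each \emph{level} $m\in\{1,2,4,\dots,2^{s-1}\}$ and each $j\in2m\mathbb Z/n\mathbb Z$.
\item For each $j$, three \emph{ring pieces}. The first is $H_j=e^{ij\delta}H$, with sides labelled $u_j,v_j,v_j,u_{j+1},u_{j+1},v_{j+1}$. The other two are $Z(u_j,u_{j+1},v_j)$ and $Z(u_j,v_{j+1},u_{j+1})$.
\end{itemize}
Altogether they have $O(n)$ sides.

A corner has \emph{type} $(a,b)$ if the side ending there has label $a$ and the side starting there has label $b$. We pair corners of opposite types $(a,b)$ and $(b,a)$ as follows.
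\begin{itemize}
\item The corner $(u_j,u_{j+1})$ of $P$ is paired with the corner $(u_{j+1},u_j)$ at level $1$.
\item The corner $(u_j,u_{j+2m})$ at level $m$ is paired with the corner $(u_{j+2m},u_j)$ at level $2m$, or in $Q$ if $2m=2^s$.
\item In the three ring pieces of index $j$, the corners $(v_j,v_j)$ and $(u_{j+1},u_{j+1})$ of $H_j$ stay single. The other ten form five pairs of opposite types.
\end{itemize}
Paired corners lie in different pieces. Their angles add up to $5\pi/3$ if one of them is in $P$, and to $4\pi/3$ otherwise. A single corner has angle $2\pi/3$; we regard it as its own partner.

\subsection{The gluing}
We complete the main pieces to a closed oriented surface in four steps. An angle $\ell\pi/3$ is said to have \emph{size} $\ell$. Each added piece has one label, carried by all its sides, and only sides with the same label are glued.

\medskip
\noindent\textbf{Step 1: surrounding the corners.}
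For a side $e$ of a main piece, let $\sigma(e)$ be the side starting at the partner of the corner where $e$ ends. Then $\sigma$ is a permutation of the sides which preserves labels and has no fixed point.

Glue a triangle $T_e$ to each side $e$. Join $T_e$ to $T_{\sigma(e)}$ by a fan of $\nu(e)-2$ triangles, centered at the end of $e$ and the start of $\sigma(e)$, where $\nu(e)\geq3$. There is now an angle of size $\nu(e)$ between $e$ and $\sigma(e)$, and each pair of corners, or single corner, gives one interior vertex. We choose the $\nu(e)$ so that all these vertices have angle $2\pi(k+1)$. This requires $\nu=6k+4$ at a single corner, and two values with sum $6k+1$ or $6k+2$ at a pair. It is possible since $k\geq1$.

Each cycle of $\sigma$ yields an annulus of triangles with one free boundary circle. This circle has at least two sides, and its corners have size $2$ or $3$.

\medskip
\noindent\textbf{Step 2: connecting each label.}
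A \emph{row} is a strip of $\ell\geq4$ triangles pointing alternately up and down between two parallel lines. It has $\ell+2$ sides, its corners have size at most $3$, and three consecutive corners have sizes $1,2,3$.

If label $a$ has $N_a$ boundary circles, take a row with $2N_a+4$ sides and two adjacent corners $p_a,q_a$ of sizes $1,2$. Choose $N_a$ pairwise disjoint sides of the row avoiding $p_a,q_a$, and glue to them one side from each circle. The triangles of label $a$ are now connected through their sides. They have a single free boundary circle, with at least six sides and with corners of size at most $6$.

\medskip
\noindent\textbf{Step 3: leaving one loop at each vertex.}
Let $y_i$ be the vertices of this circle in cyclic order. Glue a triangle $y_iy_i'y_{i+1}$ to each side $y_iy_{i+1}$. Then glue the sides $y_i'y_{i+1}$, in cyclic order, to all the sides of a second row. This identifies $y_i'$ with $y_i$, so the free side $y_iy_i'$ becomes a loop.

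The angle at $y_i$ has gained three triangle corners and one corner of the row. Its size is therefore at most $6+3+3=12\leq6(k+1)$. We position the second row, reflected if necessary, so that $p_a$ and $q_a$ receive corners of sizes $2$ and $3$. Their total sizes are then $6$ and $8$.

\medskip
\noindent\textbf{Step 4: closing the loops.}
A loop can be closed so as to add an angle of any size $\ell\geq0$ at its vertex:
\begin{itemize}
\item for $\ell=0$, fold the side onto itself about its midpoint;
\item for $\ell=1$, glue the quotient of a triangle by $\langle\zeta^2\rangle$;
\item for $\ell=2$, glue the quotient of a regular hexagon by $\mu$;
\item for $\ell\geq3$, glue a triangle, fold its second side, and close its third side, now a loop, with size $\ell-3$.
\end{itemize}
Midpoints of folds and centers of quotients are not counted as vertices. We fold the loop at $p_{u_0}$, which gets angle $2\pi$. We close every other loop so that its vertex gets angle $2\pi(k+1)$. At $q_a$ this uses $\ell=6k-2$, which involves both a fold and a quotient of a triangle.

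\medskip
Call the resulting surface $Y$. It has $O(n)$ pieces, and it is connected because the $H_j$ link all the labels. Every gluing map has its linear part in $\mu$, so $dz^6$ is well defined on $Y$. Let $X_s\to Y$ be the cover with deck group $\mu$ on which $dz^6$ has a sixth root $\omega$. The midpoints of folds and the centers of quotients lift to regular points. Each vertex has six preimages with the same angle as itself, and these preimages form $\Sigma$. Thus $X_s$ is glued by translations from convex polygons.

The part of $Y$ made of the triangles of label $a$ and their quotients is connected through sides, and contains cone points of angles $\pi$ and $2\pi/3$. The monodromies around these points generate $\mu$. Consequently:
\begin{equation}\label{eq:connected}
\text{the triangles of label $a$ in $X_s$ are connected through their sides.}
\end{equation}
In particular $X_s$ is connected.

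\subsection{Local maximality}
Theorem~\ref{th:blocks} rests on the next lemma, whose proof closes the section. By an \emph{edge} we mean a side of one of the polygons or pieces.

\begin{lemma}\label{lem:rigid}
Let $s$ be large. If a tangent vector $\eta$ at $X_s$ satisfies $d\Area(\eta)\leq0$ and $x_e\geq0$ for every edge $e$, then $\eta\in i\mathbb R\omega$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:blocks}]
Each polygon of $X_s$ is regular, or is an equilateral hexagon with obtuse angles. In such a polygon, distinct vertices are at distance at least $1$, and each vertex is at distance more than $1/2$ from the sides not containing it. A saddle connection which is neither a side nor a diagonal begins and ends with segments longer than $1/2$. Hence $\Sys(X_s)=1$, and $X_s$ is strictly extreme by Lemmas~\ref{lem:rigid} and~\ref{lem:criterion}.

The marked points are the six lifts of $p_{u_0}$. The folded loop lifts to three edges, each joining a marked point to its image under $-1\in\mu$. This gives (1). Property (2) holds because the edges form the $1$-skeleton of a cell decomposition. Finally, by counting angles, a polygon $F$ with $\ell$ sides contributes $\Area(F)-\frac{\sqrt3}{4}(\ell-2)$ to the excess. There is one regular $6n$-gon, of area $\frac{3n}{2}\cot\frac{\pi}{6n}$, and there are $O(n)$ other polygons, with at most seven sides each. This gives (3).
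\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Place a polygon $F$ of $X_s$ so that the barycenter of its vertices is $0$. Let $w_e$ be the vector and $m_e$ the midpoint of a side $e$. Since $F$ stays closed,
\begin{equation}\label{eq:closing}
\sum_e w_e(x_e+i\theta_e)=0.
\end{equation}
Differentiating the shoelace formula gives
$$d\Area_F(\eta)=\sum_e\Im\bigl(\overline{m_e}\,\eta(e)\bigr)=\sum_e(h_ex_e+t_e\theta_e),\qquad t_e+ih_e=\overline{m_e}\,w_e.$$
Here $h_e>0$ is the distance from $0$ to the line of $e$, which is $1/(2\sqrt3)$ for a triangle. The number $t_e$ is half the increase of $|z|^2$ along $e$. So the $t_e$ have sum zero over each piece, and they all vanish if $F$ is regular.

For an edge $e$ of $Y$, let $\tilde x_e\geq0$ and $\tilde\theta_e$ be the averages of $x$ and $\theta$ over its lifts. The coefficients $h_e,t_e$ and the relation \eqref{eq:closing} are invariant under rotation of $F$. Hence the averages satisfy \eqref{eq:closing}, and $\frac16d\Area(\eta)$ is the sum of $h_e\tilde x_e+t_e\tilde\theta_e$ over all sides of all pieces of $Y$. Put
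$$L_a=\frac1{2\sqrt3}\sum_T\ \sum_{e\text{ side of }T}\tilde x_e,\qquad L=\sum_aL_a,$$
where $T$ runs over the triangles of label $a$ in $Y$, quotients excluded. Dropping nonnegative terms, we get
\begin{equation}\label{eq:variation}
\tfrac16\,d\Area(\eta)\geq L+D+R,
\end{equation}
where $D$ and $R$ are the sums of $t_e\tilde\theta_e$ over the dyadic pieces and over the ring pieces.

For a triangle with sides $0,1,2$, relation \eqref{eq:closing} gives
$$|\tilde\theta_1-\tilde\theta_2|=\frac{|2\tilde x_0-\tilde x_1-\tilde x_2|}{\sqrt3}\leq4\,\frac{\tilde x_0+\tilde x_1+\tilde x_2}{2\sqrt3}.$$
By Step 2, two sides $e,e'$ of main pieces with the same label $a$ are joined by a chain of distinct triangles of that label. Therefore
\begin{equation}\label{eq:chain}
|\tilde\theta_e-\tilde\theta_{e'}|\leq4L_a.
\end{equation}

\medskip
\noindent\textbf{The dyadic pieces.}
If a centrally symmetric hexagon has first sides $z_1,z_2,z_3$, their midpoints are $-(z_2+z_3)/2$, $(z_1-z_3)/2$ and $(z_1+z_2)/2$. So the coefficients $t_e$ of $Z(u_j,u_{j+2m},u_{j+m})$ are $\tau_m,-\tau_m,0$, where
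$$\tau_m=\tfrac12\bigl(\cos(\tfrac\pi3-m\delta)-\cos(\tfrac\pi3+2m\delta)\bigr),\qquad|\tau_m|\leq\tfrac32m\delta.$$
At level $m$, each label $u_j$ with $2m\mid j$ occurs once with coefficient $\tau_m$ and once with coefficient $-\tau_m$. By \eqref{eq:chain}, level $m$ contributes at most $4|\tau_m|L$ to $|D|$. Since $\sum_m m\delta<2^s\delta=\pi/21$, we obtain
\begin{equation}\label{eq:D}
|D|\leq\tfrac{2\pi}{7}L.
\end{equation}

\medskip
\noindent\textbf{The ring pieces.}
For each label $a$, let $\Theta(a)$ be the value of $\tilde\theta$ on one chosen side of a main piece with that label. Put $U=\sum_j\Theta(u_j)$ and $V=\sum_j\Theta(v_j)$.

The ring pieces come from hexagons $O(1/n)$-close to regular ones, so their coefficients $t_e$ are $O(1/n)$. Each label occurs on at most twelve of their sides. By \eqref{eq:chain}, replacing each $\tilde\theta_e$ by the corresponding $\Theta(a)$ changes $R$ by $O(L/n)$. The ring pieces of index $j$ are rotations of those of index $0$, so their coefficients do not depend on $j$. As these coefficients have sum zero,
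$$R=\tau(U-V)+O(L/n)\qquad\text{with }\tau=O(1/n).$$
Now write \eqref{eq:closing} for the averages on $H_j$, divide by $e^{ij\delta}$ and sum over $j$. The terms in $\tilde x$ total $O(L)$, since each side $e$ belongs to the triangle $T_e$. With \eqref{eq:chain} and the notation \eqref{eq:hexagon}, we find
$$(w_0+w_3+w_4)U+(w_1+w_2+w_5)V=O(L).$$
The two coefficients are opposite, and the first tends to $\zeta^4\neq0$. Thus $U-V=O(L)$, and $R=O(L/n)$.

\medskip
\noindent\textbf{Conclusion.}
From \eqref{eq:variation} and \eqref{eq:D},
$$0\geq\tfrac16\,d\Area(\eta)\geq\bigl(1-\tfrac{2\pi}{7}-O(1/n)\bigr)L.$$
As $2\pi<7$, this forces $L=0$ for large $n$. Every edge of $Y$ is a side of a triangle counted in $L$, so all the $\tilde x_e$ vanish. They are averages of nonnegative numbers, so $x_e=0$ for every edge of $X_s$.

We return to the unaveraged quantities. By \eqref{eq:closing}, $\theta$ is the same on the three sides of a triangle. By \eqref{eq:connected}, it takes one value $\phi_j$ on all edges labelled $u_j$, and one value $\psi_j$ on all edges labelled $v_j$.

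In \eqref{eq:hexagon} we have $w_0w_5=w_1w_4=w_2w_3$. Choose $\lambda$ of modulus one, close to $\zeta^{-1}$, with $\lambda^2w_0w_5=-1$. Put $\alpha=\lambda w_0$ and $\gamma=\lambda(w_1+w_2)$, which are close to $\zeta^{-1}$ and $1+\zeta$. Then $\lambda w_5=-\bar\alpha$ and $\lambda(w_3+w_4)=-\bar\gamma$. Since $H$ is closed, $\Im\gamma=-\Im\alpha\neq0$. Relation \eqref{eq:closing} for a lift of $H_j$ reads
$$\alpha\phi_j+\gamma\psi_j=\bar\gamma\phi_{j+1}+\bar\alpha\psi_{j+1}.$$
Its imaginary part shows that $\Delta=\psi_j-\phi_j$ does not depend on $j$. Its real part then gives
$$\Re(\alpha+\gamma)\,(\phi_{j+1}-\phi_j)=\Re(\gamma-\alpha)\,\Delta,$$
where the two real parts are close to $2$ and $1$. Summing over $j\in\mathbb Z/n\mathbb Z$ yields $\Delta=0$, and then $\phi_{j+1}=\phi_j$. So $\theta$ is constant on the edges. They generate $H_1(X_s,\Sigma;\mathbb Z)$, hence $\eta\in i\mathbb R\omega$.
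\end{proof}

\section{Nonhyperelliptic connected components}\label{sec:components}

This section contains the proofs of parts (2) and (3) of the Main Theorem.

Let $S,S'$ have systole $1$, and let $e\subset S$ and $e'\subset S'$ be oriented unit saddle connections, where $e$ has distinct endpoints. Rotate $S'$ so that $e$ and $e'$ have the same period, cut along them and reglue crosswise. We call the result a \emph{sum} of $S$ and $S'$. If $e'$ joins distinct singularities of orders $a-1$ and $b-1$, the orders at the ends of $e$ increase by $a$ and $b$. Theorem~\ref{th:BG}(2) provides two special sums.
\begin{itemize}
\item \emph{Raising $e$ by $(a,b)$}, where $a,b\geq1$ and $a+b$ is even. Here $S'$ is equilateral in $\HH(a-1,b-1)$, and no singularity is added.
\item \emph{Contracting $e$}. Here $S'$ is the equilateral torus in $\HH(0)$. The ends of $e$, of orders $l$ and $l'$, merge into one singularity of order $l+l'+2$.
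\end{itemize}

A \emph{$k$-seed} is an extreme surface of positive excess such that:
\begin{itemize}
\item all orders are at most $k$, and there are marked points;
\item the singularities of order less than $k$ are partitioned into pairs, the two points of each pair having the same order and being joined by a unit saddle connection;
\item the unit saddle connections form a connected graph containing all the singularities.
\end{itemize}

\begin{theorem}\label{th:seeds}
There is a constant $c_1>0$ with the following property. For each nonhyperelliptic component $\CC$ of genus $g$ without marked points, there is $k\in\{1,\dots,399\}$ such that every $k$-seed with at most $c_1g$ singularities can be turned into a surface of $\CC$ by finitely many sums with equilateral surfaces.
\end{theorem}

These sums preserve local maximality, by the following lemma.

\begin{lemma}\label{lem:sum}
A sum of two extreme surfaces $S,S'$ is extreme, with excess $\ex(S)+\ex(S')$. It is strictly extreme if $S$ and $S'$ are.
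\end{lemma}

\begin{proof}
The open balls of radius $1/2$ about the singularities of $S$ are disjoint cones, which $e$ meets only along radii. So a segment from a singularity that meets the interior of $e$ transversally has length at least $1/2$. The same holds in $S'$. A saddle connection of the sum that crosses a slit begins and ends with such segments, so the sum has systole $1$. Areas and total cone angles add, hence so do excesses. All unit saddle connections of $S$ and $S'$ survive, the slit appearing twice.

The two copies of the slit are homologous. A surface $W$ of systole $1$ close to the sum can therefore be cut along them and reglued into surfaces $S_1,S_1'$ close to $S,S'$. The shortest saddle connections of $S_1,S_1'$ continue unit saddle connections of $S,S'$, so they are present in $W$. Thus $\Sys(S_1),\Sys(S_1')\geq1$, and
$$\Area(W)=\Area(S_1)+\Area(S_1')\geq\A(S_1)+\A(S_1')\geq\Area(S)+\Area(S').$$
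In the strict case, equality forces $S_1,S_1'$ to be small rotations of $S,S'$. The two angles agree because the slits are parallel, so $W$ is a rotation of the sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:seeds}]
Let $\CC\subset\HH(k_1,\dots,k_r)$, with $k_1\geq\dots\geq k_r$. Put $K=400$ and $c_1=1/(6K^2)$. A seed with $N\leq c_1g$ singularities has $N\geq2$, so $g\geq4$ and $N+4\leq(g-1)/K^2$. We first reach the stratum, and then the component.

\medskip
\noindent\textbf{Case 1.} The zeroes of order less than $K$ have total order at least $g-1$.

Choose $k<K$ occurring at least $(g-1)/K^2$ times among the $k_i$. In the $k$-seed, reserve one pair of marked points, joined by $e$. Raise every other pair, of order $l<k$, by $(k-l,k-l)$. If $k$ is odd, put $k'=k-1$. If $k$ is even, raise $e$ by $(1,1)$, keep the name $e$ for one of its copies, and put $k'=k-2$.

Let $\kappa$ be the list $(k_1,\dots,k_r)$ with $N$ entries equal to $k$ removed. Its sum is even, since the total orders of the current surface and of the target are even. Its sum is also at least $4$. Take an equilateral surface $M\in\HH(k',k',\kappa)$ with a unit saddle connection between its first two singularities, and sum it along $e$. The result lies in the required stratum.

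\medskip
\noindent\textbf{Case 2.} The zeroes of order at least $K$ have total order at least $g-1$.

Take $k=1$. Choose a spanning tree of the graph of unit saddle connections of the seed, rooted at a leaf. Cone angles are at most $4\pi$, so each vertex has degree at most $12$ and at most $11$ children. For $k_i\geq K$, put $t_i=\lfloor k_i/K\rfloor$. Then $\sum t_i\geq(g-1)/(2K)\geq N$.

We partition the vertices into subtrees $G_1,G_2,\dots$ in turn. If more than $13t_i$ vertices remain at step $i$, choose a remaining vertex, as far as possible from the root, with at least $t_i$ remaining descendants (itself included). Remove these descendants and call them $G_i$. Then $t_i\leq|G_i|\leq11t_i$, and at least two vertices remain. If at most $13t_i$ vertices remain, call them $G_i$ and stop. As $\sum t_i\geq N$, the process stops at an index $p$ with $k_p\geq K$. We have $|G_p|\geq2$, and each $G_i$ with $i<p$ is joined by exactly one tree edge $e_i$ to a later subtree.

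Contract all the edges inside the subtrees, except for one edge $e$ of $G_p$. The total order on $G_i$ is now at most $3|G_i|$. For $i=1,\dots,p-1$ in turn, raise $e_i$ by $(a_i,b_i)$, where $a_i$ brings the order of $G_i$ to $k_i$, and $b_i\in\{1,2\}$ has the parity of $a_i$. To see that $a_i\geq1$, note that at most $12|G_i|$ tree edges meet $G_i$. So, for every $i\leq p$, the total order on $G_i$ when its turn comes is at most
$$3|G_i|+24|G_i|\leq351\,t_i\leq k_i-49.$$

Let $l,l'$ be the resulting orders at the ends of $e$, and put $a=k_p-l-l'-4\geq45$. As in Case 1, $a+k_{p+1}+\dots+k_r$ is even. Take an equilateral surface $M\in\HH(a,0,k_{p+1},\dots,k_r)$ with a unit saddle connection between its first two singularities. Sum it along $e$, and contract one copy of $e$. The merged singularity has order $(l+a+1)+(l'+1)+2=k_p$, so we have reached the stratum.

\medskip
\noindent\textbf{The component.}
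By Lemma~\ref{lem:sum}, the final surface $S$ is extreme with positive excess. By Theorem~\ref{th:BG}(3), its component is not hyperelliptic. If some $k_i$ is odd, this component is $\CC$.

Suppose that all the $k_i$ are even. In both cases $M$ then has even orders and genus at least $3$, so we may choose $\Spin(M)$ freely. Let $M^\circ$ be $M$ minus a thin disk neighborhood of its slit. It embeds in $S$ with one boundary circle. The flat surface $S\setminus M^\circ$ does not depend on the choice of $M$, since the neighborhood is determined by the slit and the orders at its ends. Compute \eqref{eq:spin} with a symplectic basis made of curves in $M^\circ$ and curves in $S\setminus M^\circ$. We see that $\Spin(S)-\Spin(M)$ does not depend on $M$. By Theorem~\ref{th:KZ}, one of the two choices gives $S\in\CC$.
\end{proof}

\begin{proof}[Proof of part \textup{(2)} of the Main Theorem]
Put $E=A-A_0$. We need a strictly extreme surface in $\CC$ whose excess is positive and within $C$ of $E$. Take $k$ from Theorem~\ref{th:seeds} and the corresponding surfaces $X_s$. Since $k<400$, all constants in Theorem~\ref{th:blocks} can be taken absolute. So there is an absolute $s_0$ such that, for $s\geq s_0$, the surface $X_s$ exists and $E_s=\ex(X_s)$ is comparable to $4^s$, with $0<E_s<E_{s+1}\leq5E_s$.

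Starting from $E$, repeatedly subtract the largest $E_s$, $s\geq s_0$, that does not exceed the remainder, until the remainder is less than $E_{s_0}$. Each $s$ is used at most four times. Take the corresponding surfaces $X_s$, and one more copy of $X_{s_0}$. Their total excess lies in $(E,E+E_{s_0}]$, and they have $O(1+\sqrt E)$ singularities in all.

Sum these surfaces in a chain, along the saddle connections that pair their marked points. This uses at most two of the three pairs of each surface, and each sum creates a pair of singularities of order $1$ joined by the slit. By Lemma~\ref{lem:sum}, the result is a strictly extreme $k$-seed.

As $E\leq16cg^2$, this seed has at most $c_1g$ singularities when $c$ is small and $g\geq g_0$, for an absolute $g_0$. Theorem~\ref{th:seeds} and Lemma~\ref{lem:sum} then give a strictly extreme surface in $\CC$ with the same excess. For $g<g_0$, take the surface of Theorem~\ref{th:BG}(3). Its excess is bounded by Theorem~\ref{th:lower}, and $E$ is bounded too, so it suffices to enlarge $C$.
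\end{proof}

For the last part we place a loose chain in the large polygon, like the rattlers of a disk packing.

\begin{proof}[Proof of part \textup{(3)} of the Main Theorem]
After decreasing $c$, we may assume that $g$ is large, since the case $\lfloor cd\rfloor=0$ is Theorem~\ref{th:BG}(3). Take $k$ as above. The regular $6n$-gon of $X_s$ has circumradius greater than $3n/\pi$. On the radius through one of its vertices $z_0$, mark the points $z_1,\dots,z_{n/2}$ at distances $1,\dots,n/2$ from $z_0$. They are at distance more than $1/2$ from the boundary of the polygon, and more than $1$ from its other vertices. As in the proof of Theorem~\ref{th:blocks}, all saddle connections issuing from the new points are longer than $1$, except for the segments $z_{i-1}z_i$.

Vary the directions of these $n/2$ segments slightly and independently, keeping their lengths. We obtain a family of surfaces $B_t$ of systole $1$. Forgetting the new points preserves the area and cannot decrease the systole. Since $X_s$ is extreme, every surface $W$ near $B_t$ satisfies $\A(W)\geq\A(X_s)=\A(B_t)$. So $B_t$ is extreme. With the additional pairs $\{z_1,z_2\},\{z_3,z_4\},\dots$, it is a $k$-seed with $O(n)$ singularities.

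Choose $s$ so that this number is at most $c_1g$ and $n$ is comparable to $g$. Apply the construction of Theorem~\ref{th:seeds} to all the $B_t$, with the same saddle connections and the same summands up to rotation. We get a smooth family of extreme surfaces in $\CC$, with constant excess $\ex(X_s)>0$. The parameter $t$ is recovered from the ratios of the periods of the segments $z_{i-1}z_i$ to the period of a fixed edge of $X_s$. Hence the family is embedded in an orbifold chart of $\CC$ modulo rotation and scaling. The chart map is a quotient by a finite group, so it is injective on a suitable open subset of the family. This gives a disk of dimension $n/2\geq cd$, for $c$ small enough.
\end{proof}

\end{document}
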